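\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cone}{\mathcal{C}_\Sigma}
\newcommand{\lr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Lifespan estimates for semilinear parabolic, dispersive and
hyperbolic equations in cone-like domains via a logarithmic test function\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We consider the Dirichlet problem for
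\[
\tau\pa_t^2u-\Delta u+a(x)\pa_tu=\lambda|u|^p,\qquad \tau\in\{0,1\},
\]
in a cone-like domain, with initial data of size $\ep$. Ikeda and Sobajima
bounded the lifespan of its solutions for all $p$ up to the critical exponent,
where their bound is $\exp(C\ep^{-(p-1)})$. Their proof averages a family of
integral inequalities over the scale of the cut-off and solves a differential
inequality for the average. We prove all of their bounds by inserting one
explicit test function and applying Young's inequality once. The critical case
differs from the subcritical one only in that the cut-off is taken in
$\log(\lr{x}^{2-\alpha}+t)$ instead of $\lr{x}^{2-\alpha}+t$, where $\alpha$ is
the decay rate of $a$.\par}
\end{quote}

\section{Introduction}

We study how long a solution of the problem
\begin{equation}\label{P}
\begin{cases}
\tau\pa_t^2u-\Delta u+a(x)\pa_tu=\lambda|u|^p & \text{in }\cone\times(0,T),\\
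u=0 & \text{on }\pa\cone\times(0,T),\\
u(\cdot,0)=\ep f,\quad \tau\pa_tu(\cdot,0)=\tau\ep g & \text{in }\cone
\end{cases}
\end{equation}
can exist, where $\tau\in\{0,1\}$, $\lambda\in\C\setminus\{0\}$, $1<p<\infty$
and $\ep>0$. For $N\geq2$, the domain $\cone\subset\R^N$ is the interior of
$\{r\omega\;;\;r\geq0,\ \omega\in\Sigma\}$, where $\Sigma\subset S^{N-1}$ is
open, connected and smoothly bounded. For $N=1$ it is $\R$ or $(0,\infty)$.
The coefficient $a$ is measurable and complex-valued, and
\begin{equation}\label{a}
|a(x)|\leq a_0w(x),\qquad
w(x)=\lr{x}^{-\alpha}=(1+|x|^2)^{-\alpha/2},\qquad \alpha\in[0,1].
\end{equation}
When $\cone=\R^N$, $N\geq3$ and $\alpha=1$, we also allow $w(x)=|x|^{-1}$ and
call this the \emph{singular case}. Problem \eqref{P} contains the heat equation
($\tau=0$, $a=1$), the Schr\"odinger and Ginzburg--Landau equations without
gauge invariance ($\tau=0$, $a=e^{i\zeta}$), and the damped wave equation
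($\tau=1$).

For the heat equation in $\R^N$, positive solutions blow up if $p<1+2/N$
(Fujita \cite{Fujita}) and also if $p=1+2/N$ (Hayakawa \cite{Hayakawa} and
others). Lee--Ni \cite{LN} determined the order of the lifespan, and
Levine--Meier \cite{LM} found the critical exponent in cones. For the
Schr\"odinger equation, small data blowup is due to Ikeda--Wakasugi
\cite{IW13}; see Fujiwara--Ozawa \cite{FO} for subcritical lifespan estimates.

For the damped wave equation, the critical exponent was identified by Li--Zhou
\cite{LiZ}, Todorova--Yordanov \cite{TY} and Zhang \cite{Zhang} when $a=1$, and
by Ikehata--Todorova--Yordanov \cite{ITY} for decaying $a$. Ikeda--Wakasugi
\cite{IW15} bounded the subcritical lifespan, using an idea of Kuiper
\cite{Kuiper}. Lai--Zhou \cite{LaiZ} obtained the sharp critical bound for
$a=1$ in high dimensions.

Ikeda--Sobajima \cite[Theorems 4.1 and 4.2]{IS} treated all these equations
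together, including the critical exponents. They use a pair of cut-offs
$\psi_R,\psi_R^*$ to derive an integral inequality at every scale $R$. They
then integrate the nonlinear term against $dR/R$, compare the resulting function
$Y(R)$ with the original integrals, and solve a nonlinear differential
inequality for $Y$. This is the simplest earlier proof that we know, and it
remains in use; see Fino--Majdoub \cite{FM} and Torebek \cite{To1}. Other recent
proofs of critical bounds for heat equations rely on heat kernel estimates and
also follow the solution from scale to scale \cite{RT,To2}.

Our aim is to show that no comparison between scales is needed. Let $\Phi$ be
the positive homogeneous harmonic function of the cone, and let
$\rho=\lr{x}^{2-\alpha}+t$. We test \eqref{P} with
\begin{equation}\label{intro}
\Phi(x)\Big(1-\frac{\ell(\rho)}{\ell(R)}\Big)_+^{m},
\end{equation}
where $m$ is a fixed power, $\ell(s)=s$ below the critical exponent, and
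$\ell(s)=\log s$ at it. Young's inequality then eliminates $u$, and it remains
to estimate an explicit integral. The second cut-off, the function $Y$ and the
differential inequality all disappear.

The ingredients are known. The weight $\Phi$, the variable $\rho$ and the
rotation of the complex phase are taken from \cite{IS}. Eliminating $u$ by
Young's inequality is the capacity method of Baras--Pierre \cite{BP} and
Mitidieri--Pohozaev \cite{MP}, and for $\ell(s)=s$ our argument is essentially
that of \cite{IW15}. Logarithmic cut-offs are classical in potential theory.
For nonnegative solutions of the heat equation, a logarithm of the same origin
appears in the capacitary condition on initial data in \cite{BP}. Logarithmic
cut-offs in the space variable are used to prove nonexistence at critical
exponents, for instance in \cite{MP,BT}. The closest space-time construction
that we know is that of Mastrolia--Monticelli--Punzo \cite{MMP}, who prove
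nonexistence of global solutions with a power of a space-time distance whose
exponent is of order $1/\log R$. What we add is the observation that
\eqref{intro} gives the lifespan bounds of \cite{IS} directly, in their full
generality.

Section 2 shows the argument for the critical heat equation in $\R^N$ and is not
used later. Section 3 fixes the notion of solution and proves the basic
inequality. The main theorem is stated and proved in Section 4. Throughout,
$p'=p/(p-1)$ and $m=2p'+2$, so that
\begin{equation}\label{m}
m>4,\qquad m-2\geq m/p.
\end{equation}
The letter $C$ denotes positive constants independent of $\ep$, $R$, $T$ and $u$.

\section{The logarithmic test function for a simple case in whole space}

\begin{proposition}
Let $p=1+2/N$, and let $f\in C_0^\infty(\R^N)$ be real with $\int f\,dx>0$. If
$0<\ep\leq1$ and $u$ is a real classical solution of $\pa_tu-\Delta u=|u|^p$ in
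$\R^N\times[0,T)$ with $u(\cdot,0)=\ep f$, then $T\leq\exp(C\ep^{-(p-1)})$.
\end{proposition}

\begin{proof}
For $e\leq R<T$ put $\rho=1+|x|^2+t$ and $\psi=(1-\log\rho/\log R)_+^m$. Each of
$\pa_t\log\rho$, $|\nabla\log\rho|^2$ and $|\Delta\log\rho|$ is at most
$C/\rho$. Hence $|\pa_t\psi+\Delta\psi|\leq C\psi^{1/p}/(\rho\log R)$ by
\eqref{m}. The equation, Young's inequality and $p'=1+N/2$ give
\begin{align*}
\ep\int_{\R^N}f\psi(\cdot,0)\,dx
&=\iint\Big(-u(\pa_t\psi+\Delta\psi)-|u|^p\psi\Big)\,dx\,dt\\
&\leq\frac{C}{(\log R)^{p'}}\iint_{\rho<R}\frac{dx\,dt}{\rho^{1+N/2}}
\leq C(\log R)^{-\frac1{p-1}}.
\end{align*}
The integral on the left tends to $\int f\,dx>0$ as $R\to\infty$. So there is
$R_0$, independent of $\ep$, such that $\log R\leq C\ep^{-(p-1)}$ whenever
$R_0\leq R<T$. The claim follows.
\end{proof}

\begin{remark}
The choice of $\psi$ has a simple explanation. At the critical exponent,
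lowering the cut-off by $d$ across a shell $2^j<\rho<2^{j+1}$ contributes about
$d^{p'}$ to the right-hand side, whatever $j$ is. The usual cut-off drops by $1$
in one shell and gives only $\ep\leq C$. Spreading the drop evenly over
$k\approx\log R$ shells gives $\ep\leq Ck^{1-p'}$.
\end{remark}

\section{Preliminaries for the general problem}

\subsection{Solutions and the harmonic weight in $\cone$}

Let $D=\{v\in H_0^1(\cone)\;;\;\Delta v\in L^2(\cone)\}$ be the domain of the
Dirichlet Laplacian, with the graph norm, and put
\[
L=\tau\pa_t^2-\Delta-a(x)\pa_t .
\]

\begin{definition}\label{sol}
Let $(f,g)\in H_0^1(\cone)\times L^2(\cone)$. A function
$u\in C([0,T);H_0^1(\cone))\cap L^p_{\rm loc}(\overline{\cone}\times[0,T))$ is a
\emph{solution} of \eqref{P} in $[0,T)$ if
\begin{multline}\label{weak}
\ep\int_{\cone}\Big((\tau g+af)\psi(\cdot,0)-\tau f\pa_t\psi(\cdot,0)\Big)dx
+\lambda\int_0^T\!\!\int_{\cone}|u|^p\psi\,dx\,dt\\
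=\int_0^T\!\!\int_{\cone}u\,L\psi\,dx\,dt
\end{multline}
for all $\psi\in C^2([0,T);D)$ with compact support in
$\overline{\cone}\times[0,T)$.
\end{definition}

In the singular case the terms containing $a$ make sense by Hardy's inequality.
The weak and strong solutions of \cite[Section 3.1]{IS} satisfy \eqref{weak}:
one moves the remaining derivatives from $u$ to $\psi$ by integration by parts.

If $\cone=\R^N$, put $\gamma=0$ and $\Phi=1$. If $\cone=(0,\infty)$, put
$\gamma=1$ and $\Phi(x)=x$. In the other cases, the first Dirichlet eigenvalue
$\lambda_\Sigma$ of $-\Delta_{S^{N-1}}$ in $\Sigma$ is positive and has a
positive eigenfunction $\varphi_\Sigma$, smooth up to the boundary. We then
define $\gamma>0$ and $\Phi$ by
\[
\gamma(\gamma+N-2)=\lambda_\Sigma,\qquad
\Phi(x)=|x|^\gamma\varphi_\Sigma(x/|x|).
\]
In every case, polar coordinates show that
\begin{equation}\label{Phi}
\Delta\Phi=0,\qquad x\cdot\nabla\Phi=\gamma\Phi,\qquad
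0<\Phi\leq C|x|^\gamma\qquad\text{in }\cone .
\end{equation}

The function $\Phi$ is continuous on $\overline{\cone}$ and vanishes on
$\pa\cone$. Its gradient is square integrable on bounded sets, being constant in
the first two cases and $O(|x|^{\gamma-1})$ with $N\geq2$ in the others. Recall
that, for any open set $\Omega$, a function in
$H^1(\Omega)\cap C(\overline\Omega)$ that vanishes on $\pa\Omega$ belongs to
$H_0^1(\Omega)$ \cite[Theorem 9.17 and the remark after it]{Brezis}. So for
$\chi\in C_0^2(\R^N)$ we have $\Phi\chi\in H_0^1(\cone)$ and
$\Delta(\Phi\chi)=\Phi\Delta\chi+2\nabla\Phi\cdot\nabla\chi\in L^2(\cone)$. The
norm of $\Phi\chi$ in $D$ is bounded by a multiple of $\|\chi\|_{C^2}$ when the
support of $\chi$ lies in a fixed ball. Consequently $\psi=\Phi\chi$ is allowed
in \eqref{weak} for every compactly supported $\chi\in C^4(\R^N\times[0,T))$.

\subsection{The choice of test functions}

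\begin{definition}
Let $\ell(s)=s$ or $\ell(s)=\log s$. For $R\geq e$ and $s\geq1$ set
\[
H_R(s)=\Big(1-\frac{\ell(s)}{\ell(R)}\Big)_+^m,\qquad
\rho(x,t)=\lr{x}^{2-\alpha}+t,\qquad
\psi_R=\Phi\,H_R(\rho),
\]
and let $P(R)=\{(x,t)\in\cone\times(0,\infty)\;;\;\rho(x,t)<R\}$.
\end{definition}

Since $m>4$, the function $H_R$ is of class $C^4$. Thus $\psi_R$ is allowed in
\eqref{weak} when $R<T$.

\begin{lemma}\label{point}
In $\cone\times(0,\infty)$ we have
\[
|L\psi_R|\leq C\,\frac{w\,\ell'(\rho)}{\ell(R)}\,H_R(\rho)^{1/p}\,\Phi .
\]
\end{lemma}

\begin{proof}
We have $\nabla\rho=(2-\alpha)\lr{x}^{-\alpha}x$. By \eqref{Phi} and the chain
rule,
\[
L\psi_R=\Phi\Big[\big(\tau-|\nabla\rho|^2\big)H_R''(\rho)
-\big(a+\Delta\rho+2\gamma(2-\alpha)\lr{x}^{-\alpha}\big)H_R'(\rho)\Big].
\]
Since $\alpha\leq1$ and $\lr{x}^{-\alpha}\leq w$, we have
$\tau+|\nabla\rho|^2\leq5\lr{x}^{2-2\alpha}\leq5w\rho$ and
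$|\Delta\rho|\leq2Nw$. Together with \eqref{a}, this gives
\[
|L\psi_R|\leq Cw\,\Phi\,\big(\rho|H_R''(\rho)|+|H_R'(\rho)|\big).
\]
The right-hand side vanishes for $\rho\geq R$. For $1\leq s<R$, write
$h=1-\ell(s)/\ell(R)\in(0,1]$. Then
\[
H_R'(s)=-mh^{m-1}\frac{\ell'(s)}{\ell(R)},\qquad
H_R''(s)=m(m-1)h^{m-2}\frac{\ell'(s)^2}{\ell(R)^2}
-mh^{m-1}\frac{\ell''(s)}{\ell(R)} .
\]
Both choices of $\ell$ satisfy $s\ell'(s)\leq\ell(R)$ and
$s|\ell''(s)|\leq\ell'(s)$. Hence
$s|H_R''(s)|+|H_R'(s)|\leq m(m+1)h^{m-2}\ell'(s)/\ell(R)$, and
$h^{m-2}\leq H_R(s)^{1/p}$ by \eqref{m}.
\end{proof}

\subsection{Key inequality for the lifespan}

Our assumption on the initial data is
\begin{equation}\label{data}
(\tau g+af)\Phi,\ \tau f\Phi\in L^1(\cone),\qquad
J:=\frac1\lambda\int_{\cone}(\tau g+af)\Phi\,dx\in\C\setminus(-\infty,0].
\end{equation}

\begin{lemma}\label{key}
Assume \eqref{a} and \eqref{data}. There is $R_0\geq e$, independent of $\ep$
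and $T$, with the following property. If \eqref{P} has a solution in $[0,T)$ and
$R_0\leq R<T$, then
\begin{equation}\label{cap}
\ep\,\ell(R)^{p'}\leq C\iint_{P(R)}\big(w\,\ell'(\rho)\big)^{p'}\Phi\,dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Write $J=|J|e^{2i\xi}$ with $|\xi|<\pi/2$. Let $\lambda J_R$ be the first
integral in \eqref{weak} for $\psi=\psi_R$. We have $0\leq H_R\leq1$ and
$|H_R'|\leq m/\ell(R)$, and $H_R\to1$ pointwise as $R\to\infty$. So $J_R\to J$
by dominated convergence, and we can fix $R_0\geq e$ such that
\[
{\rm Re}\,(e^{-i\xi}J_R)\geq c:=\tfrac12|J|\cos\xi>0\qquad\text{for }R\geq R_0 .
\]
Multiply \eqref{weak} by $e^{-i\xi}/\lambda$ and take real parts. By
Lemma \ref{point},
\[
c\,\ep\leq\iint_{P(R)}
\Big(C\,\frac{w\,\ell'(\rho)}{\ell(R)}\,z-(\cos\xi)z^p\Big)\Phi\,dx\,dt,
\qquad z=|u|H_R(\rho)^{1/p}.
\]
Young's inequality, $bz-(\cos\xi)z^p\leq Cb^{p'}$ for $b,z\geq0$, now gives
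\eqref{cap}.
\end{proof}

\section{Blowup and upper bounds for the lifespan}

\begin{definition}
The \emph{lifespan} $T_\ep$ is the supremum of all $T>0$ such that \eqref{P} has
a solution in $[0,T)$ in the sense of Definition \ref{sol}. We put $T_\ep=0$ if
there is no such $T$.
\end{definition}

Set
\[
p_c=1+\frac{2}{N+\gamma-\alpha},\qquad
p_*=1+\frac{\alpha}{N+\gamma-\alpha},\qquad
\theta=\frac{2}{2-\alpha}\Big(\frac1{p-1}-\frac{N+\gamma-\alpha}{2}\Big),
\]
with $p_c=p_*=\infty$ if $N+\gamma=\alpha$, that is, if $\cone=\R$ and
$\alpha=1$.

\begin{theorem}\label{main}
Assume \eqref{a}, \eqref{data} and $1<p\leq p_c$. In the singular case assume
also $p>p_*$. Then $T_\ep<\infty$ for all $\ep>0$. Moreover, for each $\ep_0>0$
there is $C>0$ such that, for $0<\ep\leq\ep_0$,
\begin{equation}\label{bound}
T_\ep\leq
\begin{cases}
\exp\big(C\ep^{-(p-1)}\big) & \text{if }p=p_c,\\
C\ep^{-1/\theta} & \text{if }p_*<p<p_c,\\
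C\ep^{-(p-1)}\big(\log(e+\ep^{-1})\big)^{p-1} & \text{if }p=p_*,\\
C\ep^{-(p-1)} & \text{if }1<p<p_*.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The lifespan defined in \cite{IS} is at most $T_\ep$. Theorem \ref{main}
therefore contains both main theorems of that paper, as follows.
\begin{itemize}
\item[\bf(i)] Let $\tau=0$, $a=e^{i\zeta}$ and $\alpha=0$. Then \eqref{data}
says that $f\Phi\in L^1$ and
$\int f\Phi\,dx\notin\{-r\lambda e^{-i\zeta}\;;\;r\geq0\}$. Here $p_*=1$ and
$p_c=1+2/(N+\gamma)$, and the first two lines of \eqref{bound} are
\cite[Theorem 4.1]{IS}. (In \cite{IS}, $\ep$ is small by a standing convention.)
\item[\bf(ii)] Let $\tau=\lambda=1$ and $w=\lr{x}^{-\alpha}$. If
$f\Phi,g\Phi\in L^1$ and $\int(g+af)\Phi\,dx>0$, then \eqref{data} holds, and we
obtain the first part of \cite[Theorem 4.2]{IS}. Our third line implies the bound
$C_\delta\ep^{-(p-1)-\delta}$ stated there, for every $\delta>0$.
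\item[\bf(iii)] Let $\tau=\lambda=1$ and $a=V_0|x|^{-1}$ in $\R^N$, $N\geq3$,
with data as in (ii). Then $af\in L^1$, because $f\in L^1\cap L^2$ and
$|x|^{-1}\in L^2_{\rm loc}$. So \eqref{data} holds. Here $p_*=\frac{N}{N-1}$ and
$p_c=\frac{N+1}{N-1}$, and we obtain the second part of \cite[Theorem 4.2]{IS}.
\end{itemize}
In the arXiv version of \cite[Theorem 4.2]{IS}, the third and fourth cases are
misprinted with $p_c$ in place of $p_*$. The estimate from which they are derived
there changes form at $p_*$, and the literal reading would contradict the lower
bounds for $a=1$ in \cite{LiZ,IW15}.
\end{remark}

\begin{remark}
We use neither existence nor uniqueness of solutions, so the restrictions on
$\gamma$, $\zeta$ and $p$ that \cite{IS} imposes for the local theory are not
needed. The proof also applies to $\R_+^k\times\R^{N-k}$, with
$\Phi=x_1\cdots x_k$ and $\gamma=k$. For $\cone=\R^N$ and $0<\alpha<1$, the
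logarithmic form of the bound at $p=p_*$ is already in \cite{IW15}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Put $n=N+\gamma$ and let $R_0\leq R<T_\ep$. We estimate the integral in
\eqref{cap}. On $P(R)$ we have $t<R$ and $|x|<R^{1/(2-\alpha)}\leq R$. For
$|x|\geq1$ we have $w^{p'}\Phi\leq C|x|^{\gamma-\alpha p'}$. The function
$w^{p'}\Phi$ is integrable over $\cone\cap\{|x|<1\}$; in the singular case this
holds because $p>p_*$ means $p'<N$.

\medskip
\noindent\emph{The case $p=p_c$.} Take $\ell(s)=\log s$. Then
\[
\int_0^\infty\ell'(\rho)^{p'}dt=(p-1)\lr{x}^{-(2-\alpha)(p'-1)},\qquad
(2-\alpha)(p'-1)+\alpha p'=\frac{2}{p-1}+\alpha=n .
\]
In polar coordinates, \eqref{cap} therefore gives
\[
\ep(\log R)^{p'}\leq C\Big(1+\int_1^R\frac{dr}{r}\Big)\leq C\log R ,
\]
that is, $\log R\leq C\ep^{-(p-1)}$.

\medskip
\noindent\emph{The case $p<p_c$.} Take $\ell(s)=s$. The time integral in
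\eqref{cap} contributes a factor at most $R$. Since $n-\alpha p'$ has the sign of
$p-p_*$, we get
\[
\ep R^{\frac1{p-1}}
\leq C\Big(1+\int_1^{R^{1/(2-\alpha)}}r^{n-\alpha p'-1}\,dr\Big)
\leq
\begin{cases}
CR^{\frac{n-\alpha p'}{2-\alpha}}=CR^{\frac1{p-1}-\theta} & \text{if }p>p_*,\\
C\log R & \text{if }p=p_*,\\
C & \text{if }p<p_*.
\end{cases}
\]
As $\theta>0$, the first line gives $R\leq C\ep^{-1/\theta}$. The third gives
$R\leq C\ep^{-(p-1)}$. The second gives $R\leq C(\ep^{-1}\log R)^{p-1}$. Since
$(\log R)^{p-1}\leq CR^{1/2}$, this implies $R\leq C\ep^{-2(p-1)}$. Hence
$\log R\leq C\log(e+\ep^{-1})$, and so
$R\leq C\ep^{-(p-1)}(\log(e+\ep^{-1}))^{p-1}$.

\medskip
In each case, every $R\in[R_0,T_\ep)$ is at most the right-hand side $B(\ep)$ of
\eqref{bound}, with $C$ independent of $\ep>0$. Thus
$T_\ep\leq\max\{R_0,B(\ep)\}<\infty$. For $\ep\leq\ep_0$ we absorb $R_0$ by
enlarging $C$.
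\qed

\end{document}
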